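\documentclass[preprint,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Xl}{\Xi_{\rm lam}}
\begin{document}

\title{Scaling exponents of spatiotemporal intermittency from the
eigenvalues of the stability matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the coupled sine circle map lattice, gaps in the spectrum of the
one-step stability matrix have been used to tell spatial intermittency
from intermittency of the directed percolation (DP) class. We show that
the eigenvalue distribution carries the scaling exponents themselves.
Bursts remove eigenvalues from the edge of the laminar band, and we prove
that this deficit is an explicit transform of the laminar length
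distribution. No assumption is made about the dynamics of the bursts,
provided the coupling in the matrix is averaged over a window that shrinks
to zero in the scaling limit. Without this average there is one further
error term, which is itself a spectral observable. A cumulative laminar
length exponent $\zeta'$ gives a deficit proportional to
$\omega^{\zeta'/2}$ within a distance $\omega$ of the edge. The power is
$0.374$ for DP statistics and about $0.05$ for those reported for spatial
intermittency. Gaps do not carry this information. With random initial
conditions the infinite lattice has none at any finite time, and one fixed
gap is compatible with every $\zeta'$ between $0$ and $1$.
\end{abstract}
\maketitle

\section{Introduction}

In spatiotemporal intermittency, bursts of activity are scattered through
a laminar background. Pomeau proposed that its onset belongs to the
directed percolation (DP) class \cite{pomeau}. Tests on coupled map
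lattices have had mixed outcomes \cite{chate,gs}, so it is useful to have
quantities that identify the class of a given regime.

The coupled sine circle map lattice shows two kinds of behaviour. DP
exponents have been measured at some parameter values \cite{janaki,jg05}.
At others there is spatial intermittency (SI), in which the bursts do not
spread and the laminar lengths scale with a different exponent. Jabeen and
Gupte \cite{jg05} found numerically that the eigenvalue distribution of
the one-step stability matrix has gaps for SI and none for DP. Later work
examined the number of empty histogram bins \cite{jg06}, the entropy of
the distribution \cite{gj06}, equivalent cellular automata \cite{jg08} and
finite-time Lyapunov exponents \cite{das}. These characterisers rest on
simulations. To our knowledge, no relation has been derived between the
eigenvalue distribution and any exponent that defines a universality
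class.

In this paper we derive such a relation, with an error bound. The deficit
of eigenvalues at the upper edge of the laminar band measures the
box-counting density of the bursts, and has the same exponent as the
laminar lengths. This replaces a yes-or-no signature by a quantitative
one.

If the bursts were hard walls, the lattice would be a fractal string. Its
eigenvalue count would then be the one found by Lapidus and Pomerance
\cite{lp}, to whom the zeta function amplitude below is due. The idea that
long defect-free stretches control a band edge goes back to Lifshitz
\cite{lifshitz}. Bursts, however, are not walls. They form a potential of
both signs with unknown correlations, they bind states near the edge, and
dead bursts leave remnants of all strengths. Our contribution is to show
that the hard-wall count survives all of this. The tools are spectral
averaging \cite{bs} and a change of coupling constant of the kind used for
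sign-indefinite random potentials \cite{hk}.

Section II describes the model and its laminar regions. Section III gives
the law at the band edge. Section IV extracts the exponents and compares
the result with the gap criterion. Section V discusses its scope. The
matrix estimate on which the law rests is proved in the appendix.

\section{The model and its laminar regions}

We take a ring of $N$ sites with $x_i^t\in[0,1)$, evolving by
\begin{equation}
x_i^{t+1}=(1-\epsilon)f(x_i^t)
+\frac{\epsilon}{2}\left[f(x_{i-1}^t)+f(x_{i+1}^t)\right]\pmod 1 .
\label{evol}
\end{equation}
Here $f(x)=\Omega+g(x)$ and $g(x)=x-\sin(2\pi x)/2\pi$. As in
Ref.~\cite{jg05}, the nonlinearity is $K=1$, with $0<\Omega<1/2\pi$ and
$0<\epsilon<1$. The function $g$ increases from $0$ to $1$ and obeys
$g(1-x)=1-g(x)$. The slope is $f'(x)=2\sin^2\pi x$. The laminar state is
$x^*=\arcsin(2\pi\Omega)/2\pi$. It satisfies
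$\Omega<x^*<\min(2\Omega,1/4)$, and its slope $d_*=f'(x^*)$ lies in
$(0,1)$.

We assume that
\begin{equation}
\Omega+\frac{\epsilon}{2}+R\,(x^*-\Omega)<1-x^*,\qquad
R=\max\left\{\frac{2(1-\epsilon)}{\epsilon},
\frac{\epsilon}{2(1-\epsilon)}\right\}.
\label{cond}
\end{equation}
This holds for $\Omega\le0.12$, $0.25\le\epsilon\le0.9$, where $R\le6$ and
$x^*-\Omega\le0.016$. It also holds for $\Omega\le0.05$,
$0.01\le\epsilon\le0.99$, where $R\le198$ and $x^*-\Omega\le0.001$. These
two rectangles contain the DP and SI points listed in
Refs.~\cite{jg05,jg06}.

Fix a tolerance $\delta>0$ and put $U=[x^*-\delta,x^*+\delta]$. We take
$\delta$ so small that $U\subset(\Omega,\min(2\Omega,1/4))$ and that
(\ref{cond}) remains true with $x^*+\delta$ in place of $x^*$. Then
$q=f'(x^*+\delta)<1$. The burst sites at time $t$ form the set
$B_t=\{i:x_i^t\notin U\}$. The letter $C$ denotes constants that depend
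only on $\Omega,\epsilon,\delta$, and are locally uniform in them.

\subsection{Laminar lengths}

The \emph{spacings} $\ell$ of a set $S$ of sites are the distances between
its consecutive elements around the ring. They add up to $N$, except that
the empty set has none. A spacing $\ell$ of $B_t$ encloses $\ell-1$ laminar
sites. For an inverse length $\kappa\le1/4$ and a wave number $k$, define
\begin{equation}
\Phi(S)=\sum_\ell\left(1-e^{-\kappa\ell}\right),\qquad
X(S,k)=\sum_\ell\left\{\frac{k\ell}{\pi}\right\},
\end{equation}
where the braces denote the fractional part. Up to constant factors,
$\Phi(S)$ is the number of boxes of size $1/\kappa$ needed to cover $S$.

Let $\sigma_S(i)$ be the distance from $i$ to the nearest element of $S$ at
or to its left, with $\sigma_\emptyset=\infty$. Summing a geometric series
over each spacing gives
\begin{equation}
\Phi(S)=(1-e^{-\kappa})\sum_i e^{-\kappa\sigma_S(i)} .
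\label{phi}
\end{equation}
Hence $\Phi$ increases with $S$. Let $S^{[T]}$ be the set of sites within
distance $T$ of $S$. Since $\sigma_S(i)\le\sigma_{S^{[T]}}(i-T)+2T$,
\begin{equation}
\Phi(S^{[T]})\le e^{2\kappa T}\Phi(S).
\label{thick}
\end{equation}

An \emph{ensemble} consists of an arbitrary distribution of initial
conditions and an observation time $t$ drawn uniformly from
$t_0+1,\dots,t_0+t_1$. Its averages are written $\av{\cdot}$. We put
\begin{equation}
\rho=\frac{\av{|B_t|}}{N},\qquad
b=\frac{\av{\Phi(B_t)}}{N},\qquad
\Xl(k)=\frac{\av{X(B_t,k)}}{N}.
\end{equation}
Thus $\rho$ is the order parameter and $b$ is the box-counting density.
They obey $\kappa\rho/2\le b\le\kappa$.

\subsection{Bursts as seen by the slopes}

The stability matrix depends on the state only through the slopes
$d_i=f'(x_i^t)$. Because $f'(1-x)=f'(x)$, a burst site in the mirror
interval $1-U$ has a laminar slope. We therefore introduce the smaller set
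\[
S_t=\{i:x_i^t\notin U\cup(1-U)\}\subset B_t .
\]
On $S_t$ we have $|d_*/d_i-1|\ge w_0$ for a constant $w_0>0$. The next
lemma shows that this set controls all later deviations from $x^*$.

\begin{lemma}\label{cone}
If $t>T\ge1$ and $i\notin S_{t-T}^{[T]}$, then
$|x_i^t-x^*|\le q^{T-1}/4$.
\end{lemma}

\noindent\emph{Proof.}
We first show that at positive times a site in $U$ has no neighbour in
$1-U$. Write $g_j$ for the values of $g$ one step earlier. Before reduction
modulo 1, the right side of (\ref{evol}) lies in $[\Omega,1+\Omega)$. A
value that has been reduced is thus below $\Omega$. So if $x_j\in U$, no
reduction took place, and
$x_j-\Omega\ge(1-\epsilon)g_j+\frac\epsilon2 g_{j\pm1}$. It follows that
\[
x_{j\pm1}\le\Omega+\frac\epsilon2+(1-\epsilon)g_{j\pm1}+\frac\epsilon2g_j
\le\Omega+\frac\epsilon2+R(x_j-\Omega)<1-x^*-\delta .
\]

At time $t-T$, the sites within distance $T$ of $i$ are therefore all in
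$U$ or all in $1-U$. For $y\in U$ we have $f(y)\in U$ and
$f(1-y)=1+2\Omega-f(y)\in(1,1+\Omega)$. In both cases, one step later the
sites within distance $T-1$ lie in $[0,x^*+\delta]$. The map $f$ sends this
interval into itself and contracts distances to $x^*$ by the factor $q$.
The remaining $T-1$ steps give the bound. $\square$

\section{The eigenvalue distribution at the band edge}

\subsection{The edge law}

Let $(Lu)_i=2u_i-u_{i-1}-u_{i+1}$ and $D=\operatorname{diag}(d_i)$. The
stability matrix of one step taken from $x^t$ with coupling $\epsilon'$ is
\begin{equation}
M(\epsilon')=\left(1-\frac{\epsilon'}{2}L\right)D .
\end{equation}
The matrix of Ref.~\cite{jg05} is $M(\epsilon)$. The states $x^t$ are
always generated with the coupling $\epsilon$. The eigenvalues of
$M(\epsilon')$ are those of the symmetric matrix
$H=D^{1/2}(1-\frac{\epsilon'}2L)D^{1/2}$.

In the laminar state they form the band $d_*[1-\epsilon'(1-\cos k)]$, whose
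upper edge is $d_*$. For a general state, let $n(k,\epsilon')$ be the
number of eigenvalues in the window
\[
d_*-\omega<\lambda\le d_*+\omega,\qquad \omega=\epsilon'd_*(1-\cos k).
\]
The laminar value of this number is $Nk/\pi+O(1)$. We define the
\emph{edge deficit} as
\begin{equation}
\Xi(k,\epsilon')=\frac{k}{\pi}-\frac{\av{n(k,\epsilon')}}{N}.
\end{equation}
An overbar will denote the average over $\kappa\le k\le2\kappa$. We write
\[
\mathcal E(\epsilon')=\overline{|\Xi(k,\epsilon')-\Xl(k)|}.
\]
Finally, $\mathcal W(\epsilon')$ is the mean fraction of eigenvalues of
$M(\epsilon')$ that exceed $d_*[1+\epsilon'(\cosh\kappa-1)]$, a level just
above the edge.

\begin{theorem}\label{main}
Assume (\ref{cond}). There are constants $C$ and $\kappa_0>0$ with the
following property. Take any ensemble with $\rho>0$ and any
$\kappa\in[1/N,\kappa_0]$, and set
\begin{equation}
T=\left\lceil\frac{\ln(\kappa^4\rho)}{\ln q}\right\rceil,\qquad
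h=T\left(\kappa+\frac1{\rho t_1}\right).
\end{equation}
If $t_0\ge T$ and $h\le\Delta\le\frac12\min(\epsilon,1-\epsilon)$, then
\begin{equation}
\frac1{2\Delta}\int_{\epsilon-\Delta}^{\epsilon+\Delta}
\mathcal E(\epsilon')\,d\epsilon'
\le C\left[\left(\frac h\Delta\right)^{1/4}b+\frac1N\right].
\label{lawa}
\end{equation}
At the coupling $\epsilon$ itself,
\begin{align}
\mathcal E(\epsilon)&\le
C\left[\left(\frac h\Delta\right)^{1/4}b+\frac1N\right]
+\mathcal W(\epsilon-\Delta)-\mathcal W(\epsilon+\Delta),
\label{lawb}\\
\overline{\Xi(k,\epsilon)}&\le C\left(b+\frac1N\right).
\label{lawc}
\end{align}
\end{theorem}

We shall see that $\overline{\Xl}$ is of order $b$. So (\ref{lawa}) states
that $\Xi\simeq\Xl$ with a small \emph{relative} error. For long
observation times $h$ equals $\kappa$ up to a logarithm, and the window
$\Delta$ may be almost as narrow as $\kappa$.

The difference of $\mathcal W$ in (\ref{lawb}) will be called the
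\emph{resonance term}. It counts the bound states that pass through the
edge when the coupling is changed slightly. A burst with such a state can
be transparent to long waves, and then it does not act as a wall.

\subsection{Derivation}

We need the following estimate, which involves no dynamics and is proved in
the appendix. Put $w_i=d_*/d_i-1$, $W=\operatorname{diag}(w_i)$ and
$s_0=2\cosh\kappa-2$. Let $n_-$ denote the number of negative eigenvalues
of a symmetric matrix. If some $d_i=0$, the corresponding row and column of
$H$ vanish. We then read $w_i=\infty$ as restricting all quadratic forms to
$u_i=0$.

\begin{proposition}\label{matrix}
Let $S\subset B\subset S'$. Suppose that $d_i\ge0$ everywhere, $d_i=d_*$
outside $S'$, and $|w_i|\ge w_0$ on $S$. Let $1/N\le\kappa\le1/4$ and
$0<\theta\le1$, and put
\[
\Psi=\Phi(S')-\Phi(S)+\kappa\Phi(S'),\qquad
r_0(a)=n_-\big(a(L+s_0)+W\big).
\]
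There are non-increasing functions $r_+\le r_0\le r_-$ of $a>0$ such that
\begin{equation}
\int_0^1(r_--r_+)\,da\le C\theta^{-3}\Psi
\label{p1}
\end{equation}
and, for $0<a\le1/2$,
\begin{align}
\overline{|Nk/\pi-n(k,2a)-X(B,k)|}
&\le C[1+\theta\Phi(S')+\Psi]+r_-(a)-r_+(a),\label{p2}\\
\overline{Nk/\pi-n(k,2a)}&\le C[1+\Phi(S')].\label{p3}
\end{align}
The constant depends only on $w_0$.
\end{proposition}

\noindent\emph{Proof of Theorem \ref{main}.}
Take $S=S_t$, $B=B_t$ and $S'=S_{t-T}^{[T]}$. Since $q^T\le\kappa^4\rho$,
Lemma~\ref{cone} shows for small $\kappa_0$ that $B_t\subset S'$ and
$B_{t+T}\subset S_t^{[T]}$. By (\ref{thick}),
\[
e^{-2\kappa T}\Phi(B_{t+T})\le\Phi(S)\le\Phi(S')
\le e^{2\kappa T}\Phi(B_{t-T}).
\]
Because $0\le\Phi\le\kappa N$, shifting the observation times by $\pm T$
changes $\av{\Phi(B_t)}$ by at most $N\kappa T/t_1\le2hNb$. Also
$\kappa\le\kappa T\le h\le1$. Hence
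\begin{equation}
\av{\Phi(S')}\le CNb,\qquad \av{\Psi}\le ChNb .
\label{means}
\end{equation}

Now replace $d_i$ by $d_*$ outside $S'$. By Lemma~\ref{cone} this changes
$H$ in norm, and so each ordered eigenvalue, by at most $Cq^T$. The
absolute change in the number of eigenvalues above $\lambda$, integrated
over $\lambda$, is at most $CNq^T$. Since $d\omega/dk\ge\kappa/C$, the
absolute change in $n(k,\epsilon')$, averaged over $k$, is at most
$CNq^T/\kappa^2\le CN\kappa b$. This is within the errors claimed.

Proposition~\ref{matrix} applies to the modified matrix. Choose
$\theta=(h/\Delta)^{1/4}$. Then (\ref{p1}), (\ref{p2}) and (\ref{means})
bound the left side of (\ref{lawa}) by
\[
C\left[\frac1N+\theta b+hb+\frac{hb}{\theta^3\Delta}\right]
\le C\left[\frac1N+\theta b\right].
\]
This is (\ref{lawa}). In the same way (\ref{p3}) gives (\ref{lawc}).

For (\ref{lawb}), put $a_0=\epsilon/2$ and $\tau=\Delta/4$. By
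monotonicity, $r_-(a_0)$ is at most its mean over $[a_0-\tau,a_0]$, and
$r_+(a_0)$ is at least its mean over $[a_0,a_0+\tau]$. Therefore
\[
r_-(a_0)-r_+(a_0)\le\frac1\tau\int_0^1(r_--r_+)\,da
+r_0(a_0-\tau)-r_0(a_0+\tau).
\]
The integral is treated as before. Let $\hat W$ be the matrix $W$ before
the modification. By (\ref{inertia}) in the appendix,
\[
N\mathcal W(2a)=\av{n_-(\alpha(L+s_0)+\hat W)},\qquad
\alpha=\frac{a}{1+as_0}.
\]
We have $|\alpha-a|\le\kappa^2$, $\|\hat W-W\|\le C\kappa^4$ and
$L+s_0\ge\kappa^2$. Thus
\[
\av{r_0(a+C\kappa^2)}\le N\mathcal W(2a)\le\av{r_0(a-C\kappa^2)}.
\]
For small $\kappa_0$ we have $C\kappa^2\le\tau$. Taking
$2a=\epsilon\mp\Delta$ then shows that
$\av{r_0(a_0-\tau)-r_0(a_0+\tau)}/N$ is at most the resonance term.
$\square$

\section{Spectral signatures of the universality classes}

\subsection{The scaling exponents}

Call a sequence of ensembles and values of $\kappa$ a \emph{scaling
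sequence} if $t_0\ge T$, $h\to0$ and $Nb\to\infty$. The parameters may be
fixed, or may converge to a point satisfying (\ref{cond}), with $\delta$
fixed. Let $\Xi^\Delta(k)$ be the deficit averaged over
$|\epsilon'-\epsilon|\le\Delta=\sqrt h$. Let $\mathcal C(u)$ be the mean
number per site of spacings of $B_t$ with $\ell\ge u$, so that
$\mathcal C/\rho$ is the cumulative distribution of the spacings.

\begin{corollary}\label{expo}
The following hold along every scaling sequence.

(i) Eventually $b/5\le\overline{\Xi^\Delta}\le2b$. The edge deficit
therefore scales with a given exponent if and only if the box-counting
density does.

(ii) Let $0<\zeta'<1$. Suppose that
$\mathcal C(y/\kappa)/\mathcal C(1/\kappa)\to y^{-\zeta'}$ for each $y>0$,
and that on $0<y\le1$ this ratio is bounded by a fixed integrable function.
Then
\begin{equation}
\Xi^\Delta(k)\simeq|\zeta_R(\zeta')|\;\mathcal C(\pi/k),
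\label{zeta}
\end{equation}
where $\zeta_R$ is the Riemann zeta function. The ratio of the two sides
tends to $1$ in the mean over $\kappa\le k\le2\kappa$.

(iii) Suppose that the resonance term is $o(b)$ for some admissible
$\Delta$ with $h/\Delta\to0$. Then (i) and (ii) hold for the unaveraged
deficit $\Xi(k,\epsilon)$.
\end{corollary}

\noindent\emph{Proof.}
By (\ref{lawa}), $\overline{|\Xi^\Delta-\Xl|}=o(b)$. In case (iii),
(\ref{lawb}) gives the same for $\Xi(k,\epsilon)$. It is thus enough to
study $\Xl$.

The average $\overline{\{k\ell/\pi\}}$ equals $3\kappa\ell/2\pi$ when
$\kappa\ell\le\pi/2$. Otherwise it lies in $[1/4,1]$, being a mean of the
fractional part over an interval of length at least $1/2$. Comparison with
$1-e^{-\kappa\ell}$ gives $b/4\le\overline{\Xl}\le1.3\,b$. This proves (i).

For (ii) we follow the computation of Ref.~\cite{lp}. Put $u=\pi/k$ and fix
an integer $m$. The spacings $\ell<mu$ contribute exactly
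\[
\frac1u\int_0^{mu}\mathcal C(v)\,dv-\sum_{j=1}^m\mathcal C(ju)
\]
to $\Xl(k)$, and the others contribute at most $\mathcal C(mu)$. After
division by $\mathcal C(u)$, these two quantities tend to
\[
\frac{m^{1-\zeta'}}{1-\zeta'}-\sum_{j=1}^mj^{-\zeta'}
\qquad\mbox{and}\qquad m^{-\zeta'}.
\]
As $m\to\infty$ the first tends to $-\zeta_R(\zeta')>0$ and the second to
zero. Likewise $b=\int_0^\infty e^{-y}\mathcal C(y/\kappa)\,dy$ is
asymptotic to a positive multiple of $\mathcal C(1/\kappa)$. Since
$0\le\Xl\le Cb$, the convergence also holds in the mean over $k$.
$\square$

Suppose that $\mathcal C(u)\propto\rho\,u^{-\zeta'}$ for $1\ll u\ll\xi$,
where $\xi$ is the correlation length. Since
$k^2\simeq2\omega/\epsilon d_*$, Eq.~(\ref{zeta}) becomes
\begin{equation}
\Xi^\Delta\propto\rho\,\omega^{\zeta'/2},\qquad
\xi^{-2}\ll\frac{\omega}{\epsilon d_*}\ll1 .
\label{power}
\end{equation}
For DP, $\zeta'=1-\beta/\nu=0.748$ \cite{jg05,hinrichsen}, and the power is
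$0.374$. For SI the laminar length density is reported to have the exponent
$\zeta\approx1.1$ \cite{jg05,jg06}. If this persists at large lengths, then
$\zeta'=\zeta-1$ and the power is about $0.05$.

The DP critical regime meets the conditions on a scaling sequence. With
$t_0=t_1=t$, DP scaling gives $\rho\sim t^{-0.16}$ and $\xi\sim t^{0.63}$.
For $\kappa=t^{-p}$ with $0<p<0.63$, we then have
$h=O(\kappa\ln\kappa^{-1})$. The hypothesis in (iii) holds in this regime
if $\mathcal W/\rho$ is Lipschitz at $\epsilon$, uniformly along the
sequence. Indeed, $b$ is of order $\rho\kappa^{\zeta'}$, so one can take
$\Delta=\kappa^{p'}$ with $\zeta'<p'<1$.

The other bulk exponents appear as well. On the infinite lattice, the
scaling form $\mathcal C(u)=\xi^{-1}F(u/\xi)$ gives
\[
\xi\,\Xl(k)=\frac{k\xi}{\pi}
-\sum_{j\ge1}F\left(\frac{j\pi}{k\xi}\right).
\]
The law (\ref{power}) thus crosses over to $\omega^{1/2}$ at
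$\omega\sim\xi^{-2}$. The position of the crossover gives $z$ through
$\xi\sim t^{1/z}$, and $\nu$ through $\xi\sim|\epsilon-\epsilon_c|^{-\nu}$.
The amplitude in (\ref{power}) gives $\beta$.

\subsection{Comparison with the gap criterion}

We first show that the support of the eigenvalue distribution cannot
separate the regimes at any finite time. The argument is the usual one for
the spectrum of a random operator \cite{ks}.

\begin{proposition}\label{nogap}
Let the initial values be independent and uniform on $[0,1)$, and fix $t$.
All eigenvalues of $M(\epsilon)$ lie in $I=[\min(0,2-4\epsilon),2]$. For
every open interval $J$ that meets $I$, the mean fraction of eigenvalues in
$J$ is bounded away from zero as $N\to\infty$.
\end{proposition}

\noindent\emph{Proof.}
The first claim follows from $(1-2\epsilon)D\le H\le D$. The numbers
$\lambda=f'(c)[1-\epsilon(1-\cos k)]$ fill $I$. Modulo 1, $f$ is a
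homeomorphism of the circle. So we can choose $c$ and $k$ with
$\lambda\in J$ and with none of $c,f^{-1}(c),\dots,f^{-t}(c)$ equal to $0$.
Then $t$ steps of (\ref{evol}) act continuously near the constant
configuration $f^{-t}(c)$.

Hence, for any $m$ and any $\eta>0$, a given block of $m+2$ sites is within
$\eta$ of $c$ at time $t$ with a positive probability, independent of large
$N$. On this event, the vector $u_j=m^{-1/2}e^{{\rm i}kj}$ supported on the
$m$ inner sites has $\|(H-\lambda)u\|\le C(m^{-1/2}+\eta)$. Choose $m$ and
$\eta$ so that this is less than the distance from $\lambda$ to the ends of
$J$. For disjoint blocks the vectors $u$ have disjoint supports, and so do
the vectors $(H-\lambda)u$. Thus $J$ contains at least one eigenvalue for
each block on which the event occurs. $\square$

The empty bins seen in SI therefore come from finite samples, although they
may become true gaps as $t\to\infty$. Even a permanent gap does not fix the
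laminar length exponent, as the next example shows. It uses the familiar
multistability of weakly coupled lattices \cite{ms}.

\begin{proposition}\label{example}
Let $\Omega=0.04$, $\epsilon=0.1$ and $\delta=4\times10^{-4}$. Let $Y$ be
any non-empty set of sites with spacings at least $5$. There is an open set
of initial conditions for which, at all times, $B_t=Y^{[1]}$ and
$M(\epsilon)$ has no eigenvalue in $(0.034,0.053)$. For these states the
resonance term vanishes for all $\Delta\le0.05$ and $\kappa\le1/4$.
\end{proposition}

\noindent\emph{Proof.}
Here $x^*=0.04043\ldots$ and $0.032<d_*<0.0322$. With $m=\dist(i,Y)$,
consider the box
\[
x_i\in[0.9,0.941]\ \ (m=0),\qquad x_i\in[0.089,0.1]\ \ (m=1),
\]
\[
0\le x_i-x^*\le e_m=4\times10^{-2m}\ \ (m\ge2).
\]
We use $g(0.1)\le0.0066$, $g(0.9)\ge0.9934$, and $f'\le0.034$ on
$[0,0.041]$. After one step, a site with $m=0$ lies in $[0.934,0.9407]$,
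and a site with $m=1$ lies in $[0.0896,0.0963]$. A site with $m\ge2$ stays
at or above $x^*$. Its excess is at most
$0.05(0.0066)+0.95(0.034)e_2<e_2$ for $m=2$, and at most
$0.034(0.9+10)e_m<e_m$ for $m\ge3$. The box is therefore invariant.

The $3|Y|$ burst sites have $d_i\ge2\sin^2(0.059\pi)>0.067$. All other
sites have $d_i\le0.034$. The inequality $(1-2\epsilon')D\le H\le D$ now
gives the gap at $\epsilon'=0.1$. For $0.05\le\epsilon'\le0.15$ it gives at
least $3|Y|$ eigenvalues above $0.046$, and all of these are counted by
$\mathcal W$.

No other eigenvalue is counted. For $m\ge2$ we have $|w_i|\le51e_m$, since
$f''\le1.62$ on $[0,0.041]$. If $u$ vanishes on $B_t$, the Cauchy--Schwarz
inequality along the $m-1$ bonds to the nearest burst site gives
\[
\sum_i|w_i|u_i^2\le\sum_{m\ge2}51e_m(m-1)\;u\cdot Lu
\le0.022\;u\cdot Lu .
\]
For $0.025\le a\le0.075$, the form $a(L+s_0)+(1+as_0)W$ is thus
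non-negative on a subspace of codimension $3|Y|$. By (\ref{inertia}),
$\mathcal W=3|Y|/N$ throughout this range. $\square$

Now fix any $\zeta'\in(0,1)$, and give $Y$ the spacings
$\lceil5(p/j)^{1/\zeta'}\rceil$, $j=1,\dots,p$. With $\kappa=1/p\to0$ and
$t_0,t_1$ large enough, this is a scaling sequence that satisfies (ii) and
(iii) of Corollary~\ref{expo}. All these states share one gap. The edge
deficit of the unaveraged matrix $M(\epsilon)$ distinguishes them, and
returns $\zeta'$.

\section{Discussion}

The edge of the laminar band contains the laminar length statistics of the
sine circle map lattice in explicit form. Theorem~\ref{main} holds for
frozen, periodic, quasi-periodic and turbulent bursts, and for every
distribution of initial conditions. It turns the eigenvalue distribution
into a measure of the exponent that separates the DP and SI classes.
Propositions~\ref{nogap} and \ref{example} show that the presence of gaps
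does not determine this exponent.

Three limits of the result should be kept in mind. First, we have not
proved that the lattice belongs to the DP class. The values $0.374$ and
$0.05$ follow from our theorem together with the laminar statistics
reported by others. Second, the two-sided law is unconditional only after
the average over a vanishing window of couplings. At the exact coupling,
(\ref{lawc}) always holds, and the resonance term vanishes for the states
of Proposition~\ref{example}. We have not shown that this term is small at
the DP and SI points of Ref.~\cite{jg05}, although it can be measured there
with two further diagonalisations. Third, the law is asymptotic and its
constants have not been optimised.

We report no simulations. A numerical test will need finer resolution than
the bins of width $0.005$ used earlier, since the whole laminar band at
$\Omega=0.04$, $\epsilon=0.4$ has width $0.026$. Proposition~\ref{matrix}
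uses nothing about the local map except that its slope is non-negative, so
it is available for other lattices. An extension to travelling wave laminar
states, where solitons alter the exponents \cite{jg06}, remains open.

\appendix
\section{Proof of the matrix estimate}

We prove Proposition~\ref{matrix}. If $S'$ is empty the matrix is laminar,
and the claims hold with $r_\pm=0$. Assume that $S'$ is not empty. Spacings
are those of $S'$ unless stated otherwise. We ignore the finitely many $k$
for which some $k\ell$ is a multiple of $\pi$.

\subsection{Elimination of the laminar sites}

Let $\epsilon'=2a$ and $\lambda=d_*(1+as)$ with $|s|\le1$. The matrix
$\lambda-H$ is congruent to $\lambda D^{-1}-1+aL=a(L+s)+(1+as)W$. The
number of eigenvalues above $\lambda$ is therefore
\begin{equation}
n_>(s)=n_-\big(\alpha_s(L+s)+W\big),\qquad \alpha_s=\frac a{1+as}.
\label{inertia}
\end{equation}
This identity holds for arbitrary $d_i\ge0$. With $s_k=2(1-\cos k)$ we have
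$n(k,2a)=n_>(-s_k)-n_>(s_k)$.

Outside $S'$ the matrix $W$ vanishes. On the interior of a spacing $\ell$,
the block of $L+s$ has the eigenvalues $2-2\cos(\pi j/\ell)+s$, with
$1\le j<\ell$. For $s=-s_k$, exactly $\lfloor k\ell/\pi\rfloor$ of them are
negative. For $s>0$ none are. Let $\Lambda(s)$ be the Schur complement of
$L+s$ on $S'$, and write $W$ also for its restriction to $S'$. Additivity
of inertia gives
\begin{equation}
n(k,2a)=\frac{Nk}\pi-X(S',k)+\tilde n(-s_k)-\tilde n(s_k),\qquad
\tilde n(s)=n_-\big(\alpha_s\Lambda(s)+W\big).
\label{schur}
\end{equation}
In the same way $r_0(a)=n_-(a\Lambda_0+W)$, where $\Lambda_0=\Lambda(s_0)$.

Write $s=2\cosh\mu-2$. On a spacing with end values $u$ and $v$, the
interior equation has the solution
$[u\sinh\mu(\ell-j)+v\sinh\mu j]/\sinh\mu\ell$. Assign half of the term $s$
at each end point to this spacing. The quadratic form of $\Lambda(s)$ is
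then the sum over spacings of
\begin{equation}
Q_{\ell,s}=\frac{\sinh\mu}{\sinh\mu\ell}(u-v)^2
+\sinh\mu\,\tanh\frac{\mu\ell}2\,(u^2+v^2).
\label{Q}
\end{equation}

For $i\in S'$, let $\ell_i^\pm$ be the spacings to its right and left. Put
\[
\gamma_i=(1-e^{-\kappa\ell_i^+})+(1-e^{-\kappa\ell_i^-}),\qquad
\Gamma=\kappa\operatorname{diag}(\gamma_i).
\]
We have $\tanh(y/2)\ge(1-e^{-y})/2$. Also, the Schur complement of a
positive matrix is at most the corresponding block. Hence
\begin{equation}
\kappa^2\le\Gamma\le2\Lambda_0,\qquad\Lambda_0\le4+s_0\le5 .
\label{order}
\end{equation}

\subsection{Comparison with a fixed matrix}

Call a spacing \emph{exceptional} if $\kappa\ell>1$ and
$|\sin k\ell|<\theta$. Let $m(k)$ be the number of these. A spacing with
$\kappa\ell>1$ is exceptional for a fraction at most $C\theta$ of the values
of $k$. Thus $\overline m\le C\theta\Phi(S')$.

Consider (\ref{Q}) for $s=-s_k$, $s_k$ and $s_0$. These correspond to
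$\mu={\rm i}k$, to a real $\mu\in(0,k]$, and to $\mu=\kappa$. If
$\kappa\ell\le1$, then $|\mu|\ell\le2$. The two coefficients in (\ref{Q})
are then $1/\ell+O(\kappa^2\ell)$ and $O(\kappa^2\ell)$. If $\kappa\ell>1$
and the spacing is not exceptional, both coefficients are
$O(\kappa/\theta)$. So every non-exceptional spacing satisfies
\[
|Q_{\ell,\pm s_k}-Q_{\ell,s_0}|
\le C\theta^{-1}\kappa(1-e^{-\kappa\ell})(u^2+v^2).
\]
Moreover, (\ref{order}) gives
$|\alpha_s-a|\Lambda_0\le C\kappa^2\le C\Gamma$. For $s=\pm s_k$ it follows
that
\[
\alpha_s\Lambda(s)=a\Lambda_0+Z_1+Z_2,\qquad
-\frac c\theta\Gamma\le Z_1\le\frac c\theta\Gamma,\qquad
\operatorname{rank}Z_2\le2m(k),
\]
with an absolute constant $c$. Define
\[
r_\pm(a)=n_-\left(a\Lambda_0+W\pm\frac c\theta\Gamma\right).
\]
These functions are non-increasing, and $r_+\le r_0\le r_-$. Both numbers
$\tilde n(\pm s_k)$ lie between $r_+-2m$ and $r_-+2m$. From (\ref{schur}),
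\begin{equation}
\overline{|Nk/\pi-n(k,2a)-X(S',k)|}
\le r_-(a)-r_+(a)+C\theta\Phi(S').
\label{almost}
\end{equation}

To pass from $S'$ to $B$, add the points of $S'\setminus B$ to $B$ one at a
time. Suppose that a new point splits a spacing into $\ell_1\le\ell_2$.
Then $\Phi$ increases by $(1-e^{-\kappa\ell_1})(1-e^{-\kappa\ell_2})$, and
$X$ increases by $0$ or $1$.

An increase by $1$ requires a positive integer in
$(k\ell_2/\pi,\,k(\ell_1+\ell_2)/\pi]$. This is impossible if
$\kappa\ell_2<\pi/4$. Otherwise $k\ell_2/\pi$ sweeps an interval of length
at least $1/4$, and it must lie within $2\kappa\ell_1/\pi$ of an integer.
That happens for a fraction at most $C\min(1,\kappa\ell_1)$ of the values of
$k$. So the mean increase of $X$ is at most $C$ times the increase of
$\Phi$. The same is true for the first point added to an empty set, because
$\kappa N\ge1$. Hence
\[
\overline{|X(S',k)-X(B,k)|}\le C[\Phi(S')-\Phi(B)]\le C\Psi .
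\]
Together with (\ref{almost}), this proves (\ref{p2}).

\subsection{The average over the coupling}

Put $P=\Lambda_0^{-1/2}W\Lambda_0^{-1/2}$ and
$V=(c/\theta)\Lambda_0^{-1/2}\Gamma\Lambda_0^{-1/2}$. By (\ref{order}),
$0\le V\le2c/\theta$. For every real $a$, the number $r_\pm(a)$ counts the
eigenvalues of $P\pm V$ below $-a$. Therefore
\begin{align*}
\int_{-\infty}^\infty\frac{r_--r_+}{1+a^2}\,da
&=\tr\arctan(P+V)-\tr\arctan(P-V)\\
&=\int_{-1}^1\tr\left[V\big(1+(P+yV)^2\big)^{-1}\right]dy .
\end{align*}
For $|y|\le1$ and any vector $u$,
\[
\|(P+{\rm i})u\|\le(1+\|V\|)\,\|(P+yV+{\rm i})u\|.
\]
Thus $(1+(P+yV)^2)^{-1}\le(1+\|V\|)^2(1+P^2)^{-1}$. Next,
\[
\Lambda_0^{1/2}(1+P^2)\Lambda_0^{1/2}
=\Lambda_0+W\Lambda_0^{-1}W\ge\Lambda_0+W^2/5 .
\]
Combining these relations gives
\begin{equation}
\int_0^1(r_--r_+)\,da\le C\theta^{-3}\sum_{i\in S'}\gamma_i\,\kappa G_{ii},
\qquad G=(\Lambda_0+W^2/5)^{-1}.
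\label{green}
\end{equation}

The potential in $G$ is repulsive, whatever the signs of the $w_i$. Undoing
the Schur complement,
\[
G_{ii}=\sup_u\frac{u_i^2}{u\cdot(L+s_0+W^2/5)u},
\]
where $u$ ranges over non-zero vectors on the whole ring. Dropping $W^2$
gives $G_{ii}\le\coth(\kappa N/2)/(2\sinh\kappa)\le2/\kappa$.
Alternatively, write $u_i$ as the value at the nearest site of $S$ plus the
differences along the bonds in between. The Cauchy--Schwarz inequality then
gives $G_{ii}\le\dist(i,S)+5/w_0^2$. The two bounds imply
\begin{equation}
\kappa G_{ii}\le C\left(1-e^{-\kappa\dist(i,S)}+\kappa\right).
\label{gii}
\end{equation}

For $i\in S'$ and $0\le j<\ell_i^+$, we have $\sigma_{S'}(i+j)=j$ and
$\sigma_S(i+j)=j+\sigma_S(i)$. So (\ref{phi}) yields the identity
\[
\Phi(S')-\Phi(S)=\sum_{i\in S'}
(1-e^{-\kappa\ell_i^+})(1-e^{-\kappa\sigma_S(i)}).
\]
Its mirror image holds with $\ell_i^-$. Each one-sided distance is at least
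$\dist(i,S)$, and therefore
\[
\sum_{i\in S'}\gamma_i(1-e^{-\kappa\dist(i,S)})\le2[\Phi(S')-\Phi(S)].
\]
Since $\sum_i\gamma_i=2\Phi(S')$, Eqs.~(\ref{green}) and (\ref{gii}) prove
(\ref{p1}).

\subsection{The one-sided bound}

Delete from $H$ the rows and columns at the ends of all spacings with
$k\ell>\pi$. There are at most $C\Phi(S')$ of them. By interlacing, the
number of eigenvalues in the window changes by no more than this. The
interiors of these spacings are now decoupled blocks. Together they have
$\sum_\ell\lfloor k\ell/\pi\rfloor=Nk/\pi-X(S',k)$ eigenvalues in the
window. Since $X(S',k)\le C\Phi(S')$, this proves (\ref{p3}). $\square$

\end{document}
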